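\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{Counterexamples to uniqueness for inverse scattering and for the Calder\'on problem at a fixed negative energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that complete data for the Laplace-Beltrami operator at one energy need not determine a Riemannian metric in dimension $n\geq 3$. We give explicit asymptotically hyperbolic metrics on the ball, real-analytic up to conformal infinity, which are not isometric and have the same scattering matrix at one energy. The energies at which we do this form an explicit finite set of negative numbers. At every negative energy and on every compact manifold with boundary, we then construct non-isometric metrics with the same global Dirichlet-to-Neumann map. They are H\"older continuous of every order less than one, and the ratio of their volumes can be arbitrarily large. Both results have analogues for the Klein-Gordon equation on static spacetimes, with data at all frequencies. All the examples come from one function $\varphi$ of one variable: if $u$ is an eigenfunction of $\Delta_g$, the metrics $\varphi(\pm u)^{4/(n-2)}g$ give gauge equivalent operators at a fixed negative energy.

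\vspace{0.5cm}
\noindent \textit{Keywords}. Inverse scattering at fixed energy, asymptotically hyperbolic manifolds, anisotropic Calder\'on problem, unique continuation.

\noindent \textit{2020 Mathematics Subject Classification}. Primary 35R30, 58J50; Secondary 35P25, 35B60.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Inverse problems at a fixed energy with global data}

A basic question of inverse spectral theory is whether a Riemannian metric can be recovered from the behaviour at the boundary of the solutions of $-\Delta_g v=\lambda v$, for one value of $\lambda$. On a compact manifold this is the anisotropic Calder\'on problem at fixed frequency. It has recently been solved for smooth metrics \cite{OA1,CFKU}. On an asymptotically hyperbolic manifold the boundary lies at infinity, and the question is the inverse scattering problem at fixed energy. It goes back to Joshi and S\'a Barreto \cite{JSB}, and the known uniqueness theorems restrict the energy or the geometry.

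The purpose of this paper is to give counterexamples to both problems, with measurements on the whole boundary. The energy will be negative. Throughout, $n=d+1\geq3$ is the dimension, and we put
\begin{equation}\label{notation}
\lambda=-m^2<0,\qquad P_g=-\Delta_g+m^2,\qquad q=\frac{4}{n-2},\qquad \zeta=\frac d2+\sqrt{\frac{d^2}{4}+m^2}.
\end{equation}

Let us first describe the scattering problem. Let $X$ be a compact manifold with boundary and $\rho$ a boundary defining function. A metric $g$ on the interior of $X$ is \emph{asymptotically hyperbolic} if $\rho^2g$ extends to a smooth Riemannian metric on $X$ and $|d\rho|_{\rho^2g}=1$ on $\partial X$. We call it \emph{analytic} if $\rho$ and $\rho^2g$ are real-analytic up to the boundary. We use two standard facts \cite{MM,JSB,GZ}. First, if $G_g$ is the kernel of $P_g^{-1}$, the limit
\[
K_g(y,y')=\lim_{z\to y,\ z'\to y'}\rho(z)^{-\zeta}\rho(z')^{-\zeta}G_g(z,z')
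\]
exists for distinct $y,y'\in\partial X$. Second, if $2\zeta-d\notin\N$, then for each $f\in C^\infty(\partial X)$ the equation $P_gv=0$ has a unique solution of the form
\begin{equation}\label{expansion}
v=\rho^{d-\zeta}F+\rho^{\zeta}G,\qquad F,G\in C^\infty(X),\quad F_{|\partial X}=f .
\end{equation}
The \emph{scattering matrix} is the operator $S_g(\zeta)f=G_{|\partial X}$. Away from the diagonal, its kernel is a constant multiple of $K_g$. The problem is the following.

\vspace{0.1cm}
\emph{If two asymptotically hyperbolic metrics have the same scattering matrix at one given energy, must they be isometric?}
\vspace{0.1cm}

Now let $M$ be a smooth compact connected manifold with non-empty boundary, and let $g$ be a continuous Riemannian metric on $M$. The bilinear form of $P_g$ is
\[
\E_g(v,\psi)=\int\big(\langle dv,d\psi\rangle_g+m^2v\psi\big)\,dV_g .
\]
It is coercive, so each $f\in H^{1/2}(\partial M)$ is the trace of a unique weak solution $v\in H^1(M)$ of $P_gv=0$. The \emph{Dirichlet-to-Neumann map} (DN map) is defined by $\langle\Lambda_gf,\psi_{|\partial M}\rangle=\E_g(v,\psi)$ for all $\psi\in H^1(M)$. The corresponding question reads:

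\vspace{0.1cm}
\emph{If two H\"older continuous metrics have the same global DN map at one given energy, must they be isometric?}
\vspace{0.1cm}

Both sets of data are invariant under diffeomorphisms which fix the boundary. There is also a conformal invariance, governed by a nonlinear equation. Daud\'e, Kamran and Nicoleau used this equation for data on disjoint sets \cite{DKN1}, and gave a weak formulation at zero energy in \cite{DKN2}. We need the following version, in which the metric may have any signature.

\begin{prop}\label{gauge}
Let $g$ be a continuous non-degenerate metric on an $n$-dimensional manifold $Y$. Let $w$ be a smooth positive function which satisfies, in the weak sense,
\begin{equation}\label{yamabe}
-\Delta_gw=m^2\,(w^{q+1}-w).
\end{equation}
Then
\begin{equation}\label{forms}
\E_{w^qg}(v,\psi)=\E_g(wv,w\psi)
\end{equation}
for all $v\in H^1_{\rm loc}$ and all $\psi\in H^1$ with compact support in the interior of $Y$. If $w=1$ near $\partial Y$, the support of $\psi$ may meet the boundary.
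\end{prop}

\begin{proof}
We have $dV_{w^qg}=w^{q+2}dV_g$, and
\[
w^2\langle dv,d\psi\rangle_g=\langle d(wv),d(w\psi)\rangle_g-\langle dw,d(wv\psi)\rangle_g .
\]
The function $wv\psi$ belongs to $W^{1,1}$ and $dw$ is locally bounded, so we may test (\ref{yamabe}) with $wv\psi$. This gives
\[
\int\langle dw,d(wv\psi)\rangle_g\,dV_g=m^2\int(w^{q+2}-w^2)\,v\psi\,dV_g,
\]
and (\ref{forms}) follows. If $w=1$ near $\partial Y$, both integrands in the last identity vanish there, so no condition on $\psi$ is needed at the boundary.
\end{proof}

To obtain a counterexample we therefore need a solution $w\not\equiv1$ of (\ref{yamabe}) which the data cannot distinguish from the constant $1$.

\subsection{Statement of the main results}

Let $\B^n$ be the open unit ball of $\R^n$, with $r=|z|$ and $\rho=1-r^2$. Our first result answers the first question in the negative, even for analytic metrics.

\begin{thm}\label{AH}
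Let $n=d+1\geq3$ and
\begin{equation}\label{masses}
m^2=\tfrac14(d-1)\,k\,(d-k)\qquad\text{for some } k\in\{1,\dots,d-1\}.
\end{equation}
There is a family $(g_s)_{-1<s<1}$ of analytic, rotationally symmetric, asymptotically hyperbolic metrics on $\B^n$ such that, for every $s\in(0,1)$:
\begin{enumerate}
\item the metrics $\rho^2g_s$ and $\rho^2g_{-s}$ agree on the boundary, and $K_{g_s}=K_{g_{-s}}$;
\item if $2\zeta-d\notin\N$, then $S_{g_s}(\zeta)=S_{g_{-s}}(\zeta)$;
\item $(\B^n,g_s)$ and $(\B^n,g_{-s})$ are not isometric.
\end{enumerate}
In every dimension $n\geq3$, at least one of the values (\ref{masses}) satisfies $2\zeta-d\notin\N$.
\end{thm}

For example, one can take $m^2=1/4$ when $n=3$, and $m^2=1$ when $n=4$.

Our second result holds at every negative energy and on every manifold. Let $\omega$ be a modulus of continuity (continuous, concave, strictly increasing, with $\omega(0)=0$) which violates the Osgood condition:
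\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}<\infty .
\end{equation}
We write $C^\omega$ for the tensors with modulus of continuity $O(\omega)$, with the natural norm. One may take $\omega(r)=r\log^2(1/r)$ for small $r$, in which case $C^\omega\subset C^{0,\alpha}$ for all $\alpha<1$.

\begin{thm}\label{compact}
Let $(M,g_*)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $n\geq3$. Let $\Omega$ be a ball with closure in the interior of $M$. For every $m>0$ there is a family $(g_s)_{-1<s<1}$ of $C^\omega$ metrics, equal to $g_*$ outside $\Omega$ and smooth outside two hypersurfaces, such that
\[
\Lambda_{g_s}=\Lambda_{g_{-s}}\quad\text{for all } s,\qquad\qquad \lim_{s\to1}\frac{\Vol(M,g_s)}{\Vol(M,g_{-s})}=\infty .
\]
The two volumes are different, and hence the metrics are not isometric, for all but finitely many $s\in(0,1)$.

Moreover, given $\varepsilon>0$, for every sufficiently large $m$ the family can be chosen so that $\|g_s-g_*\|_{C^\omega}<\varepsilon$ for all small $|s|$.
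\end{thm}

The same construction applies to Lorentzian metrics, for which $P_g$ is the Klein-Gordon operator. We denote time by $\tau$. A metric on $\R\times\B^d$ is \emph{asymptotically anti-de Sitter} if $\rho^2g$ extends to a Lorentzian metric on the closed cylinder and $\langle d\rho,d\rho\rangle_{\rho^2g}=1$ on the boundary. Its \emph{forward Cauchy data} are the boundary values of the pairs $(F,G)$, for all solutions of the form (\ref{expansion}) which vanish in the far past. On $\R\times M$, the \emph{hyperbolic DN map} is defined from $\E_g$ as above, using the solution which vanishes in the far past and has Dirichlet data $f\in C_c^\infty(\R\times\partial M)$.

\begin{thm}\label{lorentz}
In each of the following cases there are two static Lorentzian metrics with the stated properties which are not related by any diffeomorphism fixing the boundary.
\begin{enumerate}
\item Let $d\geq2$, and let $m$ satisfy (\ref{masses}) with $2\zeta-d\notin\N$. The metrics are analytic and asymptotically anti-de Sitter on $\R\times\B^d$, and they have the same forward Cauchy data.
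\item Let $M$ be compact with boundary, $\dim M\geq3$, and $m>0$. The metrics are of class $C^\omega$ on $\R\times M$, and they have the same hyperbolic DN map.
\end{enumerate}
\end{thm}

The proofs have a common first step. We do not solve (\ref{yamabe}) for a given metric. We start from a solution of the \emph{linear} equation $-\Delta_gu=qm^2u$ and produce from it, by an explicit formula, two conformal metrics whose ratio solves (\ref{yamabe}). It remains to find an eigenfunction which the data do not see. In Theorem \ref{AH} it is $u=\rho^k$. It suffices there that $u$ is smooth up to the boundary and vanishes on it, because multiplication by a smooth function does not mix the two terms in (\ref{expansion}). In Theorem \ref{compact} the eigenfunction has compact support, so that unique continuation fails for $g$.

\begin{rem}
Theorem \ref{compact} is false for smooth metrics, by \cite[Corollary 1.2]{CFKU}. Theorem \ref{AH} shows that this smooth uniqueness theorem does not extend to conformal infinity at all energies. Condition (\ref{osgood}) is the natural limit of our construction on compact manifolds, since unique continuation holds under the Osgood condition \cite{Ta,Je}.
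\end{rem}

\begin{rem}
The sign of the energy is essential to the method. At energy $\lambda$, equation (\ref{yamabe}) becomes $\Delta_gw=\lambda(w^{q+1}-w)$. If $\lambda\geq0$ and $w=1$ on $\partial M$, testing with $w-1$ gives $w\equiv1$. We prove nothing about energies $\lambda\geq0$. In particular we do not treat the continuous spectrum, or the global problem at zero energy for H\"older metrics.
\end{rem}

\subsection{Earlier results on these problems}

For asymptotically hyperbolic manifolds, Joshi and S\'a Barreto \cite{JSB} proved that, outside a countable set of energies, one scattering matrix determines the Taylor series of the metric at the boundary up to diffeomorphism. Remark \ref{taylor} below shows that an exceptional set is really needed. The scattering matrix at all energies determines the manifold \cite{SB}. At one energy, uniqueness is known for Einstein manifolds of even dimension \cite{GSB} and for certain St\"ackel manifolds \cite{Go}. We refer to \cite{IK,MT} for further results and for the link with the Calder\'on problem. In the anti-de Sitter setting, Enciso, Uhlmann and Wrochna \cite{EUW} recover the Taylor series, and hence analytic metrics, outside a countable set of masses. Theorem \ref{lorentz} shows that some masses must be excluded there as well. We know of no earlier counterexample with complete data in either setting in dimension $n\geq3$.

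On compact manifolds, uniqueness at zero energy was proved for analytic metrics in \cite{LeU,LaU} and for smooth metrics in \cite{OA1}. It was extended to every fixed energy in \cite{CFKU}. Three kinds of counterexamples are close to Theorem \ref{compact}.

First, Daud\'e, Kamran and Nicoleau \cite{DKN2} combined a harmonic conformal factor with Miller's failure of unique continuation. They obtained H\"older metrics with the same \emph{partial} DN map at zero energy, and pointed out that their argument cannot give global data. The use of non-unique continuation to hide a conformal factor is their idea. Second, the global counterexamples of \cite{DHKN,DEHKN} are much more regular than ours, but they concern equations with a prescribed non-constant potential or a prescribed density. Such equations, unlike $P_gv=0$, are not invariant under all diffeomorphisms. Third, there are global counterexamples at zero energy for scalar conductivities which are only bounded and measurable \cite{OA2}.

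Finally, the failure of unique continuation for non-Lipschitz coefficients is due to Pli\'s \cite{Pl}, and to Miller \cite{Mi} and Mandache \cite{Man} in divergence form. See \cite{DP} for general moduli satisfying (\ref{osgood}). Filonov \cite{Fi} constructed a divergence form operator with a compactly supported eigenfunction. Section \ref{sec:eigen} uses the method of these papers. We give the construction in full because we need more than they state: the operator must be a Laplace-Beltrami operator close to a given one, the eigenvalue is prescribed, and the eigenfunction must be asymmetric.

\section{Construction of the counterexamples}

\subsection{From an eigenfunction to a pair of conformal metrics}

\begin{lemma}\label{ode}
There are a number $L>0$ and a positive real-analytic function $\varphi$ on $(-L,L)$, with $\varphi(0)=1$, such that the functions $\varphi_\pm(t)=\varphi(\pm t)$ satisfy
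\begin{equation}\label{system}
\varphi_-\varphi_+'-\varphi_+\varphi_-'=2,\qquad \varphi_+\varphi_-\,(\varphi_+^q-\varphi_-^q)=2qt .
\end{equation}
Moreover $\varphi(t)>\varphi(-t)$ for $t>0$, $\varphi(t)\to0$ as $t\to-L$, and $\varphi(t)^{q+2}$ is comparable to $(L-t)^{-n/2}$ as $t\to L$.
\end{lemma}

\begin{proof}
Put $\gamma=\frac{n-2}{n}=\frac{2}{q+2}$ and
\[
U(\sigma)=\sigma\left[\frac2n\int_0^1\Big(\frac{q\sigma y}{\sinh(q\sigma y)}\Big)^{\gamma}y^{-\gamma}\,dy\right]^{n/2},\qquad\sigma\in\R .
\]
This function is odd and real-analytic, and $U'(0)=1$. For $\sigma>0$, a change of variable gives
\begin{equation}\label{U}
U(\sigma)^{2/n}=\frac2n\int_0^\sigma\Big(\frac{q}{\sinh qy}\Big)^\gamma dy .
\end{equation}
Since $2/n=1-\gamma$, differentiation yields $U'=(qU/\sinh q\sigma)^\gamma>0$. The integral in (\ref{U}) converges at infinity. Hence $U$ is an analytic diffeomorphism of $\R$ onto a bounded interval $(-L,L)$.

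Let $\sigma(t)$ be its inverse, and set
\[
R(t)=U'(\sigma(t))^{1/2},\qquad \varphi(t)=R(t)\,e^{\sigma(t)} .
\]
Then $R$ is even and $\varphi_\pm=Re^{\pm\sigma}$. We have $R^2\sigma'=1$ and $R^{q+2}\sinh q\sigma=qt$, and these are the two identities (\ref{system}). The inequality $\varphi(t)>\varphi(-t)$ holds because $\sigma(t)>0$ for $t>0$.

Finally, $\varphi^{q+2}=qt\,e^{(q+2)\sigma}/\sinh q\sigma$. This tends to $0$ as $\sigma\to-\infty$, and is comparable to $e^{2\sigma}$ as $\sigma\to+\infty$. By (\ref{U}), $L-t$ is comparable to $e^{-\gamma q\sigma}=e^{-4\sigma/n}$ as $\sigma\to+\infty$.
\end{proof}

\begin{prop}\label{pair}
Let $g$ be a continuous non-degenerate metric in dimension $n$. Let $u$ be a smooth function with $|u|\leq1$ which is a weak solution of
\begin{equation}\label{eigen}
-\Delta_gu=qm^2u .
\end{equation}
For $-1<s<1$, define
\begin{equation}\label{family}
g_s=\varphi(sLu)^q\,g,\qquad w_s=\frac{\varphi(sLu)}{\varphi(-sLu)} .
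\end{equation}
Then $g_s=w_s^q\,g_{-s}$, the function $w_s$ equals $1$ wherever $u=0$, and $w_s$ solves (\ref{yamabe}) for the metric $g_{-s}$.
\end{prop}

\begin{proof}
Only the last assertion needs proof. Write $t=sLu$, $\varphi_\pm=\varphi_\pm(t)$ and $w=\varphi_+/\varphi_-$. The first identity in (\ref{system}) gives $\varphi_-^2\,dw=2\,dt$. The second gives $2qt=\varphi_-^{q+2}(w^{q+1}-w)$. Thus, for every test function $\psi$,
\begin{align*}
\int\langle dw,d\psi\rangle_{g_{-s}}\,dV_{g_{-s}}
&=\int\varphi_-^2\langle dw,d\psi\rangle_g\,dV_g=2\int\langle dt,d\psi\rangle_g\,dV_g\\
&=m^2\int2qt\,\psi\,dV_g=m^2\int(w^{q+1}-w)\,\psi\,dV_{g_{-s}} .\qedhere
\end{align*}
\end{proof}

\subsection{Analytic counterexamples on the ball}

Let $k$ be as in (\ref{masses}), so that $qm^2=k(d-k)$. We set
\[
Q(r)=\frac{2(d+1)}{d-k}\,(1-r^2)+4r^2,\qquad b(r)=Q(0)^{1-1/d}\,Q(r)^{1/d},
\]
and we equip $\B^n$ with the metric
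\begin{equation}\label{ball}
g=\frac{Q(r)\,dr^2+b(r)\,r^2g_{S^d}}{(1-r^2)^2},
\end{equation}
where $g_{S^d}$ is the round metric. In Cartesian coordinates,
\[
\rho^2g=b\,|dz|^2+r^{-2}(Q-b)\,(z\cdot dz)^2 .
\]
The functions $Q$ and $b$ are positive and analytic in $r^2$, and $Q(0)=b(0)$. Hence $\rho^2g$ is analytic on the closed ball. Also $|d\rho|^2_{\rho^2g}=4r^2/Q$ equals $1$ at $r=1$. So $g$ is an analytic asymptotically hyperbolic metric.

On radial functions,
\[
\Delta_gf=\frac{\rho^{d+1}}{Q\,r^d}\,\big(r^d\rho^{1-d}f'\big)' .
\]
For $f=\rho^k$ we find
\[
\big(-2k\,r^{d+1}\rho^{k-d}\big)'=-2k\,r^d\rho^{k-d-1}\big[(d+1)\rho+2(d-k)r^2\big]=-k(d-k)\,Q\,r^d\rho^{k-d-1}.
\]
Therefore $u=\rho^k$ satisfies (\ref{eigen}). Since $k$ is a positive integer, $u$ is analytic on the closed ball and vanishes on its boundary.

\begin{proof}[Proof of Theorem \ref{AH}]
Define $g_s$ and $w=w_s$ by (\ref{family}). The functions $\varphi(\pm sLu)$ are analytic and positive on the closed ball, and equal to $1$ on the sphere. So the metrics $g_{\pm s}$ are analytic and asymptotically hyperbolic, and $\rho^2g_s=\rho^2g_{-s}$ on the boundary. By Propositions \ref{gauge} and \ref{pair},
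\begin{equation}\label{conj}
P_{g_s}v=w^{-q-1}P_{g_{-s}}(wv).
\end{equation}

\emph{Equality of the data.} The functions $w$, $w^{-1}$ and $|dw|_g$ are bounded, so multiplication by $w$ is an isomorphism of $H^1(\B^n,g)$. Since $dV_{g_s}=w^{q+2}dV_{g_{-s}}$, identity (\ref{conj}) gives
\[
G_{g_s}(z,z')=\frac{G_{g_{-s}}(z,z')}{w(z)\,w(z')} .
\]
As $w=1$ on the boundary, $K_{g_s}=K_{g_{-s}}$. Next, suppose that $v=\rho^{d-\zeta}F+\rho^\zeta G$ solves $P_{g_s}v=0$. Then
\[
wv=\rho^{d-\zeta}(wF)+\rho^\zeta(wG)
\]
solves $P_{g_{-s}}(wv)=0$. The functions $wF$ and $wG$ are smooth on the closed ball and have the same boundary values as $F$ and $G$. Hence $S_{g_s}(\zeta)=S_{g_{-s}}(\zeta)$ when $2\zeta-d\notin\N$.

\emph{The metrics are not isometric.} Introduce the radial variable
\[
\varrho=r\exp\Big(-\int_r^1\big(\sqrt{Q(y)/b(y)}-1\big)\frac{dy}{y}\Big).
\]
It defines a diffeomorphism of the closed ball, and $\rho^2g=b\,(r/\varrho)^2(d\varrho^2+\varrho^2g_{S^d})$. In the new coordinates we therefore have $g_{\pm s}=e^{\psi_\pm}g_{\rm hyp}$, where $g_{\rm hyp}$ is the Poincar\'e metric. The functions $\psi_\pm$ are continuous on the closed ball and equal to the same constant $c$ on the sphere. For $s>0$ we have $\psi_+>\psi_-$ in the open ball, because $u>0$ there.

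An isometry between $g_s$ and $g_{-s}$ would be a conformal automorphism of $\B^n$. By Liouville's theorem it would be a M\"obius map, and so would preserve $g_{\rm hyp}$. Thus $\psi_+$ and $\psi_-$ would have the same maximum and the same minimum on the closed ball. If this maximum exceeded $c$, then $\psi_-$ would attain it at an interior point, where $\psi_+$ is larger. If this minimum were less than $c$, then $\psi_+$ would attain it at an interior point, where $\psi_-$ is smaller. Both are impossible. Hence $\psi_+\equiv\psi_-\equiv c$, which is a contradiction.

\emph{Choice of $k$.} We have $(2\zeta-d)^2=d^2+(d-1)k(d-k)$. For $k=1$ this equals $5$ if $d=2$, and $13$ if $d=3$. For $d\geq4$, consider $k=\lceil d/2\rceil$ and $k=\lceil d/2\rceil+1$. The two resulting integers exceed $d^2$ and differ by $d-1$ or by $2(d-1)$. Distinct squares larger than $d^2$ differ by at least $2d+3$. So one of the two integers is not a square.
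\end{proof}

\begin{rem}\label{taylor}
The two metrics already have different Taylor series at infinity. Indeed, write them in the normal form $x^{-2}(dx^2+a_\pm(x)^2g_{S^d})$, with $x/\rho\to1$ at the boundary. The function $x$ is radial and $-\log x$ is an arclength parameter. It follows that $a_\pm$ is analytic on an interval $[0,x_\pm)$, is positive there, and tends to $0$ at $x_\pm$, which corresponds to the centre. If the Taylor series at $0$ were equal, analytic continuation would give $x_+=x_-$ and $a_+=a_-$, and the metrics would be isometric.
\end{rem}

\subsection{A compactly supported eigenfunction}\label{sec:eigen}

\begin{prop}\label{support}
Let $(M,g_*)$ and $\Omega$ be as in Theorem \ref{compact}, and let $\varepsilon>0$. For every sufficiently large $\kappa$ there are a $C^\omega$ metric $g$ and a function $u\in C_c^\infty(\Omega)$ such that
\begin{equation}\label{asym}
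-\Delta_gu=\kappa u\ \text{ weakly},\qquad \max u=1,\qquad\min u>-1 .
\end{equation}
The metric $g$ equals $g_*$ outside a compact subset of $\Omega$, is smooth outside two hypersurfaces, and satisfies $\|g-g_*\|_{C^\omega}<\varepsilon$.
\end{prop}

\begin{proof}
By concavity,
\begin{equation}\label{concave}
\min(1,r/\delta)\leq\omega(r)/\omega(\delta)\qquad(r,\delta>0).
\end{equation}
The quotient $\delta/\omega(\delta)$ is nondecreasing in $\delta$, and (\ref{osgood}) forces it to tend to $0$ as $\delta\to0$.

\medskip
\emph{Step 1: reduction to a flat cylinder.} Suppose that two smooth metrics $g',g''$ agree at the points of a compact submanifold $\Sigma\subset\Omega$. Using a cutoff at distance $\delta$ from $\Sigma$, we may replace $g'$ by $g''$ near $\Sigma$. The change is $O(\delta)$ in $C^0$ and $O(1)$ in $C^1$. By (\ref{concave}) it is $O(\delta/\omega(\delta))=o(1)$ in $C^\omega$.

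Taking for $\Sigma$ a point, we first make the metric flat on a small ball. Suppose next that some region is isometric to $\T^j\times D$, where $\T^j$ is a flat rectangular torus and $D$ is a Euclidean ball of dimension $n-j\geq2$. Take polar coordinates $(r,\theta)$ in a plane through the centre of $D$. Let $\Sigma$ be the product of $\T^j$ with a circle $r=r_0$ in that plane, and replace $r^2d\theta^2$ by $r_0^2d\theta^2$ near $\Sigma$. This produces a region isometric to the product of $\T^{j+1}$ with a ball of dimension $n-j-1$.

After $n-1$ such steps we have a smooth metric, within $\varepsilon/2$ of $g_*$ in $C^\omega$, for which $\Omega$ contains a flat cylinder $(-a,a)\times\T^{n-1}$. We fix this cylinder. Let $t$ be the coordinate on $(-a,a)$, and let $x,y$ be the first two coordinates on the torus.

It now suffices to find $T<a$, a symmetric matrix field $A$, and a smooth function $u$ such that
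\begin{equation}\label{goal}
\det A=1,\qquad\dv(A\nabla u)+\kappa u=0,\qquad A=I\ \text{ and }\ u=0\ \text{ for } |t|\geq T .
\end{equation}
We also require that $\|A-I\|_{C^\omega}$ be small, that $A$ be smooth for $|t|\neq T$, and that $\max u>-\min u$. Indeed, the metric $g=A^{-1}$ then has $\Delta_g=\dv A\nabla$, and we divide $u$ by its maximum.

\medskip
\emph{Step 2: parameters.} Let $\theta_j=x$ for even $j$ and $\theta_j=y$ for odd $j$. Let $\xi_j$ be the least number $\geq j^4$ for which $\cos(\xi_j\theta_j)$ is a function on the torus. Then $\xi_j=j^4+O(1)$. For large $\kappa$, define $J$ by
\[
\xi_{J-2}^2\leq\kappa<\xi_{J-1}^2 ,
\]
and set $\mu_j=(\xi_j^2-\kappa)^{1/2}$ for $j\geq J-1$. We have
\begin{equation}\label{gap}
\mu_{j+1}-\mu_j\geq\xi_{j+1}-\xi_j\geq j^3 .
\end{equation}
In particular $\mu_{j+1}\geq j^3$, and $\mu_j\geq1$ for $j\geq J$.

Fix a large number $N$ and put $\delta_j=\max\{j^{-2},\omega^{-1}(N/j)\}$. Comparison with an integral shows that $\sum\delta_j<\infty$, by (\ref{osgood}). Set
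\[
t_J=0,\qquad t_{j+1}=t_j+5\delta_j,\qquad\bar t_j=t_j+3\delta_j,\qquad T=\lim t_j .
\]
We choose $N$ first and then take $\kappa$, hence $J$, large. In particular $T<a$. Below, $C$ denotes constants independent of $N$, $\kappa$ and $j$. We call $[t_j,t_{j+1}]$ the $j$-th block. We work on $t\geq0$ until the end of Step 5.

\medskip
\emph{Step 3: a layered operator.} Let $\eta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. Define
\[
h_J(t)=\mu_{J+1}\,\eta(t/\delta_J),\qquad h_j(t)=\mu_{j-1}+(\mu_{j+1}-\mu_{j-1})\,\eta\Big(\frac{t-t_j}{\delta_j}\Big)\quad(j>J).
\]
Let $f_j>0$ solve $f_j'=-h_jf_j$, with $f_J(0)=1$ and $f_{j+1}(\bar t_j)=f_j(\bar t_j)$. Put
\begin{equation}\label{aj}
a_j=\frac{\kappa+h_j^2-h_j'}{\xi_j^2},\qquad\text{so that}\qquad f_j''+\kappa f_j=a_j\xi_j^2f_j .
\end{equation}
The function $\kappa+h_j^2$ lies between $\xi_{j-2}^2$ and $\xi_{j+1}^2$, and these numbers differ by $O(j^7)$. Moreover $|h_j'|\leq Cj^4/\delta_j$, $|h_jh_j'|\leq Cj^7/\delta_j$ and $|h_j''|\leq Cj^4/\delta_j^2$. Since $\delta_j\geq j^{-2}$, we obtain
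\begin{equation}\label{abounds}
|a_j-1|\leq\frac Cj,\qquad|a_j'|\leq\frac{C}{j\delta_j}.
\end{equation}
On a neighbourhood of $[t_j+\delta_j,t_{j+1}]$ we have $h_j=\mu_{j+1}$ and $h_{j+1}=\mu_j$. Hence, on that neighbourhood,
\begin{equation}\label{cross}
a_j=\frac{\xi_{j+1}^2}{\xi_j^2}=\frac1{a_{j+1}},\qquad\frac{f_{j+1}}{f_j}=e^{(\mu_{j+1}-\mu_j)(t-\bar t_j)} .
\end{equation}

On the $j$-th block, let $A_0(t)$ be the diagonal matrix with entry $a_j$ in the direction $\theta_j$, entry $1/a_j$ in the direction $\theta_{j+1}$, and entry $1$ in all other directions. Put $A_0=I$ for $t\geq T$. Then $\det A_0=1$, and $A_0$ is smooth on $[0,T)$ by (\ref{cross}).

By (\ref{abounds}), (\ref{concave}) and the inequality $\omega(\delta_j)\geq N/j$, we have
\begin{equation}\label{modulus}
|A_0(t)-A_0(t')|\leq\frac CN\,\omega(|t-t'|)
\end{equation}
when $t,t'$ lie in the same block, and hence also when they lie in adjacent blocks. If $t$ lies in the $j$-th block and $t'\geq t_{j+2}$, the left side is at most $C/j$ and $t'-t\geq\delta_{j+1}$. So (\ref{modulus}) holds for all $t,t'$. Also $|A_0-I|\leq C/J$.

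Write $L_0=\dv A_0\nabla+\kappa$ and $u_j=f_j(t)\cos(\xi_j\theta_j)$. By (\ref{aj}) and (\ref{cross}), $L_0u_j=0$ on the $j$-th block, and $L_0u_{j+1}=0$ for $t_j+\delta_j\leq t\leq t_{j+1}$.

\medskip
\emph{Step 4: an approximate eigenfunction.} On the $j$-th block, set
\[
\tilde u=\Big(1-\eta\Big(\frac{t-t_j}{\delta_j}-4\Big)\Big)u_j+\eta\Big(\frac{t-t_j}{\delta_j}-1\Big)u_{j+1}.
\]
These definitions match near the points $t_j$. Let $f_*$ be the continuous nonincreasing function equal to $f_j$ on $[\bar t_{j-1},\bar t_j]$, with $\bar t_{J-1}=0$. By (\ref{cross}), each of the two terms in $\tilde u$ is bounded by $f_*$. Each derivative of $\tilde u$ on the $j$-th block is bounded by $f_*$ times a power of $j$.

The cutoffs vary only on the intervals
\[
I_j^+=[t_j+\delta_j,\,t_j+2\delta_j],\qquad I_j^-=[t_j+4\delta_j,\,t_{j+1}] .
\]
Across $I_j^+$ the function $f_*$ is multiplied by $e^{-\mu_{j+1}\delta_j}\leq e^{-j}$. Thus $f_*\leq e^{-j}$ on the next block, and $\tilde u$ extends smoothly by zero to $t\geq T$.

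The error $L_0\tilde u$ is supported in the interiors of the intervals $I_j^\pm$. By (\ref{gap}) and (\ref{cross}), we have $f_{j+1}\leq e^{-j}f_j$ on $I_j^+$, and $f_j\leq e^{-j}f_{j+1}$ on $I_j^-$. So on each of these intervals the mode which is being cut off, say the one with factor $\cos(\xi\theta)$, is exponentially smaller than the other. The error has the form
\[
L_0\tilde u=E(t)\cos(\xi\theta)=\dv Z,\qquad Z=\xi^{-1}E(t)\sin(\xi\theta)\,\partial_\theta .
\]
The dominant mode has decay rate and frequency at least $1$, so its gradient has length at least $f_*$. Consequently, for $J$ large, on $I_j^\pm\times\T^{n-1}$ we have
\begin{equation}\label{errors}
|\nabla\tilde u|\geq\tfrac12f_*,\qquad\|f_*^{-1}\nabla\tilde u\|_{C^1}\leq Cj^C,\qquad\|f_*^{-1}Z\|_{C^1}\leq Cj^Ce^{-j}.
\end{equation}

\medskip
\emph{Step 5: breaking the symmetry.} We modify $\tilde u$ on $0\leq t\leq\delta_J$, where $\tilde u=u_J$. Write $\theta,\xi,f$ for $\theta_J,\xi_J,f_J$. Let $\beta$ be a smooth function equal to $1$ near $1$ and to $0$ on $[-1,0]$. Set
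\[
\Psi(\theta)=\xi^{-1}\sin(\xi\theta)\,\beta(\cos\xi\theta),\qquad\chi(t)=1-\eta(4t/\delta_J-3),\qquad u=\tilde u+\epsilon\,\chi f\,\Psi'(\theta),
\]
where $\epsilon>0$ is small and is chosen after $\kappa$. On $0\leq t\leq\delta_J$ we have $L_0u=\dv Z$, with
\[
Z=\epsilon\,\big[\big((\chi f)''+\kappa\chi f\big)\Psi+a_J\chi f\,\Psi''\big]\,\partial_\theta .
\]
The critical points of $u_J$ lie in $\{t\leq\frac34\delta_J,\ \sin\xi\theta=0\}$. Near this set $\chi=1$, so (\ref{aj}) gives $Z=\epsilon a_Jf\,(\xi^2\Psi+\Psi'')\,\partial_\theta$. This vanishes near $\{\sin\xi\theta=0\}$, because there $\Psi$ equals either $\xi^{-1}\sin\xi\theta$ or $0$. Hence, for small $\epsilon$, $|\nabla u|$ is bounded below on a neighbourhood of the support of this part of $Z$, uniformly in $\epsilon$, while $Z=O(\epsilon)$ in $C^1$ there.

At $t=0$, $\theta=0$ we have $u=1+\epsilon$. On the other hand $u\geq-1$ everywhere. Indeed, for $t\leq\delta_J$ the added term vanishes where $\cos\xi\theta\leq0$, and $u\geq-\epsilon\|\Psi'\|_\infty$ elsewhere. For $t\geq\delta_J$ we have $|u|\leq2f_*(\delta_J)\leq2e^{-J/4}$. Thus $\max u>-\min u$.

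Near $t=0$, the objects $A_0$, $u$ and $Z$ do not depend on $t$. We extend them evenly to $t<0$. The identity $L_0u=\dv Z$ then holds for $|t|<T$.

\medskip
\emph{Step 6: removing the error.} Put $A=A_0$ outside the support of $Z$. Near that support, write $p=\nabla u$ and define
\[
A_1=A_0-\frac{Z\otimes p+p\otimes Z}{|p|^2}+\frac{(Z\cdot p)\,p\otimes p}{|p|^4},\qquad
A=\nu A_1+(1-\nu)\,\frac{A_1p\otimes A_1p}{A_1p\cdot p},
\]
where $\nu=(\det A_1)^{-1/(n-1)}$. The matrix $A_1$ is positive because $|Z|/|p|$ is small. We have $Ap=A_1p=A_0p-Z$. The matrix $A_1^{-1/2}AA_1^{-1/2}$ has eigenvalues $1,\nu,\dots,\nu$, so $A$ is positive and $\det A=1$.

The matrix $A$ is a smooth function of $(A_0,p,Z)$. It is unchanged when $p$ and $Z$ are multiplied by the same positive number, and it equals $A_0$ when $Z=0$. Hence $A$ is smooth for $|t|<T$. By (\ref{errors}), $A-A_0$ is $O(j^Ce^{-j})$ in $C^1$ on $I_j^\pm\times\T^{n-1}$ and on its mirror image. It is $O(\epsilon)$ in $C^1$ for $|t|\leq\delta_J$. So $A-A_0$ has arbitrarily small Lipschitz norm. Together with (\ref{modulus}), this makes $\|A-I\|_{C^\omega}$ as small as we wish: we take $N$ large, then $\kappa$ large, then $\epsilon$ small.

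Finally, $\dv(A\nabla u)+\kappa u=L_0u-\dv Z=0$ for $|t|<T$. The flux $A\nabla u$ tends to zero as $|t|\to T$, so the equation holds weakly across $|t|=T$. This proves (\ref{goal}).
\end{proof}

Any $\kappa>0$ can be reached if we give up closeness to $g_*$. Indeed, apply the proposition with a large eigenvalue $\kappa'$. Then multiply $g$ by a smooth positive function which equals $\kappa'/\kappa$ near the support of $u$ and equals $1$ outside a compact subset of $\Omega$. The resulting metric satisfies (\ref{asym}).

\subsection{Counterexamples on compact manifolds}

\begin{lemma}\label{volume}
Let $g$ be a continuous Riemannian metric on a compact manifold $M$ of dimension at most $n$. Let $u$ be smooth and supported in the interior, with $\max u=1$ and $\min u>-1$. Put
\[
V(s)=\int_M\varphi(sLu)^{q+2}\,dV_g .
\]
Then $V(s)/V(-s)\to\infty$ as $s\to1$, and $V(s)\neq V(-s)$ for all but finitely many $s\in(0,1)$.
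\end{lemma}

\begin{proof}
Near a maximum point $z_0$ we have $1-u\leq C|z-z_0|^2$. By Lemma \ref{ode} and Fatou's lemma, $\liminf_{s\to1}V(s)$ is at least a positive multiple of the integral of $|z-z_0|^{-n}$ over a neighbourhood of $z_0$. This integral is infinite. On the other hand, $-sLu\leq L\,|\min u|<L$ for $0<s<1$, so $V(-s)$ stays bounded. The function $V(s)-V(-s)$ is real-analytic on $(-1,1)$ and positive near $1$. It therefore has finitely many zeros in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Take $g$ and $u$ satisfying (\ref{asym}) with $\kappa=qm^2$, and define $g_s$ and $w=w_s$ by (\ref{family}). Since $u\in C_c^\infty(\Omega)$, the metrics $g_s$ have the same regularity as $g$ and equal $g_*$ outside $\Omega$. Also $w=1$ near $\partial M$. Propositions \ref{gauge} and \ref{pair} give
\[
\E_{g_s}(v,\psi)=\E_{g_{-s}}(wv,w\psi)\qquad\text{for all } v,\psi\in H^1(M).
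\]
Multiplication by $w$ is a bijection of $H^1(M)$ which preserves traces. It therefore maps the solution of the Dirichlet problem for $g_s$ to the solution for $g_{-s}$ with the same data, and $\Lambda_{g_s}=\Lambda_{g_{-s}}$.

Since $\Vol(M,g_s)=V(s)$, the assertions on volumes follow from Lemma \ref{volume}. Finally, $g_s\to g$ in $C^\omega$ as $s\to0$, and for large $m$ Proposition \ref{support} provides $g$ with $\|g-g_*\|_{C^\omega}<\varepsilon$.
\end{proof}

\begin{rem}
The construction takes place inside $\Omega$, so it also applies to any asymptotically hyperbolic manifold $(X,g_*)$. It gives, at \emph{every} negative energy, two $C^\omega$ metrics equal to $g_*$ outside a ball whose Green kernels agree outside that ball. They therefore have the same scattering data. When $V(s)\neq V(-s)$, with the integrals taken over $\Omega$, no diffeomorphism of $X$ fixing $\partial X$ relates them. Such a map would be an isometry of $g_*$ near infinity, hence the identity there by uniqueness of the normal form, and it would preserve the volume of a large compact set.
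\end{rem}

\subsection{Extension to static spacetimes}

\begin{proof}[Proof of Theorem \ref{lorentz}]
\emph{Part 1.} The spacetime dimension is $n=d+1$, so again $qm^2=k(d-k)$. On $\R\times\B^d$ consider
\[
g=\frac{-Q^{2-d}\,d\tau^2+Q\,|dz|^2}{(1-r^2)^2},\qquad Q=\frac{2d}{d-k}\,(1-r^2)+4r^2 .
\]
This metric is static, analytic and asymptotically anti-de Sitter, since $Q>0$ and $Q(1)=4$. On functions of $z$ it satisfies $\Delta_gf=\rho^{d+1}Q^{-1}\dv(\rho^{1-d}\nabla f)$. We compute
\[
\dv(\rho^{1-d}\nabla\rho^k)=-2k\,\rho^{k-d-1}\big[d\rho+2(d-k)r^2\big]=-k(d-k)\,Q\,\rho^{k-d-1},
\]
where $d\rho$ in the bracket denotes the product of $d$ and $\rho$. So $u=\rho^k$ solves (\ref{eigen}). Define $g_{\pm s}$ by (\ref{family}), with $s\neq0$. As in the proof of Theorem \ref{AH}, multiplication by $w_s$ maps the solutions of the form (\ref{expansion}) for $g_s$ bijectively onto those for $g_{-s}$. It preserves their supports and the boundary values of $F$ and $G$. The forward Cauchy data are thus equal.

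Suppose that a diffeomorphism $\Phi$ of the closed cylinder fixes the boundary and satisfies $\Phi^*g_s=g_{-s}$. Then $\Phi^*\hat g=e^{2\psi}\hat g$ for $\hat g=\rho^2g$ and some smooth $\psi$. The boundary is timelike and fixed pointwise, so $\psi=0$ and $d\Phi={\rm Id}$ there. The boundary has the same mean curvature for $\hat g$ and for $\Phi^*\hat g$, so the normal derivative of $\psi$ vanishes as well. The transformation law of the Christoffel symbols now shows that $\Phi$ has the same $2$-jet as the identity at boundary points. In dimension at least three, a conformal map of a connected manifold is determined by its $2$-jet at one point (see \cite{Ko}, and \cite{Li} for this argument in the Riemannian case). Hence $\Phi={\rm Id}$, which is impossible since $g_s\neq g_{-s}$.

\medskip
\emph{Part 2.} Now $n=\dim M+1$ and $q=4/(n-2)$. Choose a Riemannian metric $h$ on $M$ and a function $u$ satisfying (\ref{asym}) for $h$, with $\kappa=qm^2$. Then $u$ solves (\ref{eigen}) for $g=-d\tau^2+h$. Define $g_{\pm s}$ by (\ref{family}). The function $w_s$ is independent of time and equals $1$ near the boundary. By (\ref{forms}), multiplication by $w_s$ identifies the forward solutions for the two metrics, and the hyperbolic DN maps coincide.

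Let $V$ be the function of Lemma \ref{volume} for $(M,h)$, and choose $s$ with $V(s)\neq V(-s)$. Fix $y\in\partial M$. Let $D_T$ be the set of points lying on future directed timelike curves from $(0,y)$ to $(T,y)$. This set is the same for both metrics, because they are conformal. It is contained in $[0,T]\times M$, and contains $[c,T-c]\times M$ for a constant $c$ independent of $T$. Its volume for $g_{\pm s}$ is therefore $T\,V(\pm s)+O(1)$. An isometry fixing the boundary would map $D_T$ onto itself. Letting $T\to\infty$ would give $V(s)=V(-s)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{DEHKN} T. Daud\'e, A. Enciso, B. Helffer, N. Kamran, F. Nicoleau, \emph{A sharp regularity threshold for uniqueness in Riemannian Calder\'on-type problems}, arXiv:2605.21705.

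\bibitem{DHKN} T. Daud\'e, B. Helffer, N. Kamran, F. Nicoleau, \emph{Global counterexamples to uniqueness for a Calder\'on problem with $C^k$ conductivities}, preprint (2024).

\bibitem{DKN1} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{On the hidden mechanism behind non-uniqueness for the anisotropic Calder\'on problem with data on disjoint sets}, Ann. Henri Poincar\'e 20 (2019).

\bibitem{DKN2} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{On non-uniqueness for the anisotropic Calder\'on problem with partial data}, Forum Math. Sigma 8 (2020).

\bibitem{DP} D. Del Santo, M. Prizzi, \emph{Backward uniqueness for parabolic operators with non-Lipschitz coefficients}, arXiv:math/0402138.

\bibitem{EUW} A. Enciso, G. Uhlmann, M. Wrochna, \emph{The Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces and holography}, arXiv:2512.03587.

\bibitem{Fi} N. Filonov, \emph{Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. 106 (2001).

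\bibitem{Go} D. Gobin, \emph{Inverse scattering at fixed energy on three-dimensional asymptotically hyperbolic St\"ackel manifolds}, arXiv:1605.05115.

\bibitem{GZ} C. R. Graham, M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003).

\bibitem{GSB} C. Guillarmou, A. S\'a Barreto, \emph{Inverse problems for Einstein manifolds}, Inverse Probl. Imaging 3 (2009).

\bibitem{IK} H. Isozaki, Y. Kurylev, \emph{Introduction to spectral theory and inverse problem on asymptotically hyperbolic manifolds}, arXiv:1102.5382.

\bibitem{Je} C. Jeznach, \emph{Elliptic unique continuation below the Lipschitz threshold}, arXiv:2507.23614.

\bibitem{JSB} M. S. Joshi, A. S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. 184 (2000).

\bibitem{Ko} S. Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem{LaU} M. Lassas, G. Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

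\bibitem{LeU} J. M. Lee, G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{Li} W. R. B. Lionheart, \emph{Conformal uniqueness results in anisotropic electrical impedance imaging}, Inverse Problems 13 (1997).

\bibitem{Man} N. Mandache, \emph{On a counterexample concerning unique continuation for elliptic equations in divergence form}, Math. Phys. Anal. Geom. 1 (1998).

\bibitem{MM} R. Mazzeo, R. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987).

\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974).

\bibitem{MT} S. Mu\~noz-Thon, \emph{On the interplay between inverse scattering for asymptotically hyperbolic manifolds and the Calder\'on problem for the conformal Laplacian}, arXiv:2507.16646.

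\bibitem{OA1} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint (2026).

\bibitem{OA2} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint (2026).

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963).

\bibitem{SB} A. S\'a Barreto, \emph{Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005).

\bibitem{Ta} S. Tarama, \emph{Local uniqueness in the Cauchy problem for second order elliptic equations with non-Lipschitzian coefficients}, Publ. Res. Inst. Math. Sci. 33 (1997).

\end{thebibliography}

\end{document}
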